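\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[left=3.0cm,right=3.0cm,top=3.0cm,bottom=3.0cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\renewcommand*{\mod}{\mathrm{mod}\,}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\add}{\mathrm{add}\,}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
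\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Components without external short paths]{Convexity and tameness for Auslander-Reiten components without external short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the module category of an artin algebra is arranged around a sincere family of Auslander-Reiten components without external short paths. We also answer two questions of Jaworska, Malicki and Skowro\'nski. An algebra over an algebraically closed field is tame if none of its components has an external short path, and a component without external short paths need not be almost periodic.
\end{abstract}

\maketitle

\section*{Introduction and the main results.}

In this paper an algebra is a basic artin algebra, not necessarily connected, and a module is a finitely generated right module. We write $\mod A$ for the category of modules over an algebra $A$, $\ind A$ for its subcategory of indecomposable modules, $\Gamma_A$ for the Auslander-Reiten quiver, $\tau_A$ for its translation, and $D$ for the standard duality. A \emph{component} is a connected component of $\Gamma_A$, and a family of components is identified with the class of modules lying in it. A family $\cX$ is \emph{sincere} if every simple module is a composition factor of a module in $\cX$, and \emph{faithful} if its annihilator $\ann_A(\cX)$ is zero. A component is \emph{semiregular} if it does not contain both a projective and an injective module, and \emph{almost periodic} if only finitely many of its $\tau_A$-orbits are nonperiodic. A \emph{path} is a sequence $X_0\to X_1\to\cdots\to X_r$ of nonzero homomorphisms in $\ind A$. In this situation $X_0$ is a \emph{predecessor} of $X_r$, and $X_r$ is a \emph{successor} of $X_0$.

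Restrictions on paths of length two often have strong consequences. A \emph{short cycle} is a path $X\to Y\to X$ of nonisomorphisms. An indecomposable module lying on no short cycle is determined by its composition factors \cite{RSS}, and an algebra without short cycles is of finite representation type \cite{HL}. Jaworska-Pastuszak and Skowro\'nski \cite{JS} classified the selfinjective algebras without short cycles. They first deduce from the absence of short cycles that $\Hom_A(X,\tau_AY)=0$ for all $X,Y$ on a stable slice, and then recognize the quotient of $A$ by the annihilator of a suitable slice as a tilted algebra.

We study a related restriction on whole components. An \emph{external path} of a family $\cX$ of components is a path which starts and ends in $\cX$ and has a term outside $\cX$. An external path $X\to Y\to Z$ is called an \emph{external short path}, and an \emph{external short cycle} if $X=Z$. Reiten and Skowro\'nski \cite{RS} proved that a sincere stable tube without external short cycles occurs only over a concealed canonical algebra. Jaworska, Malicki and Skowro\'nski \cite{JMS} described all semiregular components $\cC$ without external short paths, showing that $A/\ann_A(\cC)$ is then quasitilted. Components containing both projective and injective modules are not covered by their description, and they raised the following questions \cite[Section 1]{JMS}.
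\begin{enumerate}[\rm (Q1)]
\item Is a finite dimensional algebra over an algebraically closed field tame, if none of its components has an external short path?
\item Is every component without external short paths almost periodic?
\end{enumerate}
They answered (Q1) affirmatively when all components are in addition generalized standard, and (Q2) for semiregular components. We know of no later answer to either question. The closest later structure theorem is that of Malicki and Skowro\'nski \cite{MS} on separating families. The components of such families are generalized standard by definition, and hence almost periodic \cite{S2}.

Our first theorem places no restriction on the components. Fix a decomposition $1_A=e_1+\cdots+e_n$ into pairwise orthogonal primitive idempotents. For a family $\cX$ of components, let $e$ be the sum of the $e_i$ with $e_iA$ in $\cX$, let $f$ be the sum of the $e_i$ with $D(Ae_i)$ in $\cX$, and put
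\[A^{(l)}=A/AeA,\qquad A^{(r)}=A/AfA.\]

\begin{thmA}
Let $A$ be an algebra and $\cX$ a sincere family of components of $\Gamma_A$. The following statements are equivalent.
\begin{enumerate}[\rm (i)]
\item $\cX$ has no external short path.
\item $\cX$ has no external path.
\item The components outside $\cX$ form two disjoint families $\cL$ and $\cR$, where $\cL$ is closed under predecessors and consists of modules of projective dimension at most one, and $\cR$ is closed under successors and consists of modules of injective dimension at most one.
\end{enumerate}
In this case $\cX$ is faithful, each of $A^{(l)}$ and $A^{(r)}$ is quasitilted or zero, $\cL$ is a family of components of $\Gamma_{A^{(l)}}$, and $\cR$ is a family of components of $\Gamma_{A^{(r)}}$.
\end{thmA}

Sincerity can always be achieved by factoring out the idempotents $e_i$ which annihilate $\cX$. If $\cX$ contains no projective module, then $A=A^{(l)}$ is quasitilted. This recovers the main step of \cite{JMS}.

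The second theorem answers (Q1) affirmatively, under a weaker hypothesis.

\begin{thmB}
Let $A$ be a finite dimensional algebra over an algebraically closed field.
\begin{enumerate}[\rm (i)]
\item Assume that only finitely many components of $\Gamma_A$ have an external short cycle. Then $A$ is tame. Moreover, there are finitely many tame concealed or tubular quotient algebras of $A$ such that, in each dimension, all but finitely many modules in $\ind A$ are modules over one of them. In particular, $A$ is of polynomial growth.
\item Assume that $\cX$ is a finite sincere family of components without external short paths. Then $A$ is tame if and only if $A^{(l)}$ and $A^{(r)}$ are tame.
\end{enumerate}
\end{thmB}

Part (i) implies that the Auslander-Reiten quiver of a wild algebra has infinitely many components. For countable fields this was established only recently, by Chang and Tang \cite{CT}. The use of field automorphisms to separate components is their idea. We need it for one prescribed family of modules, and give a full proof in that form.

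The answer to (Q2) is negative.

\begin{thmC}
Over every field there is an algebra $\Lambda$ with four simple modules such that no component of $\Gamma_\Lambda$ has an external short path, while one component has infinitely many nonperiodic $\tau_\Lambda$-orbits. Infinitely many of these orbits contain a module lying on no short cycle.
\end{thmC}

Thus the additional assumption under which (Q1) was answered in \cite{JMS} can fail. The last assertion contrasts with the theorem that only finitely many orbits contain directing modules \cite{PX}, \cite{S3}. The algebra $\Lambda$ is a familiar domestic string algebra (see \cite{Sch}), and we claim no novelty for it or for its Auslander-Reiten quiver. We do not treat a further problem from \cite{JMS}, which asks when a component without external short paths is generalized standard.

Section 1 collects general facts on families of components. In Section 2 we derive the vanishing of homomorphisms into Auslander-Reiten translates and show that sincerity implies faithfulness. Section 3 constructs the families $\cL$ and $\cR$ from a splitting torsion pair. Section 4 concerns wild algebras, and Section 5 the algebra $\Lambda$. The proofs of the three theorems are completed in Section 6.

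Unexplained notions and standard results can be found in \cite{ASS} and \cite{ARS}.

\section{Families of components.}

Let $A$ be an algebra and $\tau=\tau_A$. For a class $\cX$ of modules, $\Hom_A(\cX,Y)=0$ means that $\Hom_A(X,Y)=0$ for all $X$ in $\cX$, and similar notation is used in the other variable and for $\Ext^1_A$. We use the Auslander-Reiten formulas
\[\Ext^1_A(Y,X)\cong D\underline{\Hom}_A(\tau^{-1}X,Y)\cong D\overline{\Hom}_A(X,\tau Y)\]
and the isomorphism $\underline{\Hom}_A(X,Y)\cong\overline{\Hom}_A(\tau X,\tau Y)$. We also recall that $\pd_AY\leq1$ if and only if $\Hom_A(D(A),\tau Y)=0$, and that $\id_AY\leq 1$ if and only if $\Hom_A(\tau^{-1}Y,A)=0$. A minimal projective presentation $P_1\to P_0\to Y\to0$ gives, for each module $X$, an exact sequence
\begin{equation}\label{pres}
\Hom_A(P_0,X)\longrightarrow\Hom_A(P_1,X)\longrightarrow D\Hom_A(X,\tau Y)\longrightarrow0.
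\end{equation}

Let $\cX$ be a family of components. The minimal left and right almost split homomorphisms at modules of $\cX$ lie in $\add\cX$. Hence $\cX$ is also a family of components of $\Gamma_{A/I}$ for every ideal $I\subseteq\ann_A(\cX)$. Moreover, $\add\cX$ is closed under $\tau$ and $\tau^{-1}$, so the Auslander-Reiten formulas give the following.

\begin{lem}\label{ext}
Let $\cX$ be a family of components and $Y$ a module.
\begin{enumerate}[\rm (i)]
\item If $\Hom_A(\cX,Y)=0$, then $\Ext^1_A(Y,\cX)=0$.
\item If $\Hom_A(Y,\cX)=0$, then $\Ext^1_A(\cX,Y)=0$.
\end{enumerate}
\end{lem}

The next lemma is well known.

\begin{lem}\label{ind}
Let $0\to V\to Z\to C\to0$ be a nonsplit exact sequence with $V$ and $C$ indecomposable and $\Hom_A(V,C)=0$. Then $Z$ is indecomposable.
\end{lem}

\begin{proof}
An idempotent $\varepsilon\in\End_A(Z)$ maps $V$ into $V$, and induces $0$ or $1$ on each of $V$ and $C$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we may assume that it induces $0$ on $C$, so that $\varepsilon(Z)\subseteq V$. It cannot induce $1$ on $V$, since the sequence does not split. Thus $\varepsilon=\varepsilon^2=0$.
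\end{proof}

Recall that an algebra is \emph{quasitilted} if it has global dimension at most two and each indecomposable module has projective or injective dimension at most one. We need the following criterion from \cite[Theorem II.1.14]{HRS}.

\begin{thm}\label{qt}
For an algebra $B$ the following statements are equivalent.
\begin{enumerate}[\rm (i)]
\item $B$ is quasitilted.
\item Every predecessor of an indecomposable projective $B$-module has projective dimension at most one.
\item Every successor of an indecomposable injective $B$-module has injective dimension at most one.
\end{enumerate}
\end{thm}

\section{Sincere families without external short paths.}

In this section and the next, $\cX$ is a sincere family of components of $\Gamma_A$ without external short paths. We put
\begin{align*}
\cP&=\{U\in\ind A\setminus\cX\mid\Hom_A(U,\cX)\neq0\},\\
\cQ&=\{V\in\ind A\setminus\cX\mid\Hom_A(\cX,V)\neq0\}.
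\end{align*}
The absence of external short paths says that
\begin{equation}\label{basic}
\Hom_A(\cX,\cP)=0\quad\text{and}\quad\Hom_A(\cQ,\cX)=0.
\end{equation}
By sincerity, the indecomposable projective modules lie in $\cP\cup\cX$, and the indecomposable injective modules lie in $\cX\cup\cQ$.

The following lemma plays the role of the rigidity of slices in \cite{JS}.

\begin{lem}\label{rigid}
We have $\Hom_A(\cX,\tau U)=0$ for every $U$ in $\cP$.
\end{lem}

\begin{proof}
We may assume that $U$ is not projective. Let $0\to\tau U\to E\to U\to0$ be an almost split sequence. No direct summand of its terms lies in $\cX$. Since $E$ maps onto $U$, it has an indecomposable direct summand $E'$ in $\cP$. Suppose that $\Hom_A(\cX,\tau U)\neq0$, so that $\tau U$ lies in $\cQ$. An irreducible homomorphism $\tau U\to E'$ is injective or surjective. In the first case $\Hom_A(\cX,E')\neq0$, and in the second $\Hom_A(\tau U,\cX)\neq0$. Both conclusions contradict \eqref{basic}.
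\end{proof}

The next statement is analogous to the faithfulness of a sincere module which is not the middle of a short chain, proved in \cite{RSS}.

\begin{prop}\label{faithful}
The family $\cX$ is faithful.
\end{prop}

\begin{proof}
Let $P$ be an indecomposable projective module and $N$ the intersection of the kernels of all homomorphisms from $P$ to modules in $\cX$. We must show that $N=0$. Suppose that $N\neq0$. By sincerity $N\neq P$, so $U=P/N$ is indecomposable and not projective, and $\Hom_A(U,\cX)\neq0$.

Assume first that $U$ lies in $\cX$, and let $g\colon E\to U$ be minimal right almost split. Then $g$ is surjective, so the projection $P\to U$ lifts to a homomorphism $P\to E$. This lift vanishes on $N$, because $E$ lies in $\add\cX$. It therefore induces a section of $g$, which is impossible.

Hence $U$ lies in $\cP$. In a minimal projective presentation $P_1\to P\to U\to0$ the image of $P_1$ is $N$. So the first map in \eqref{pres} vanishes for all $X$ in $\cX$, and $\Hom_A(P_1,X)\cong D\Hom_A(X,\tau U)$. Since $P_1\neq0$ and $\cX$ is sincere, we get $\Hom_A(\cX,\tau U)\neq0$, contrary to Lemma \ref{rigid}.
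\end{proof}

Consequently $A$ is a submodule, and $D(A)$ is a factor module, of a module in $\add\cX$. Thus, for every module $Y$,
\begin{align}
\Hom_A(\cX,\tau Y)=0\quad&\text{implies}\quad\pd_AY\leq1,\label{pd}\\
\Hom_A(Y,\cX)=0\quad&\text{implies}\quad\Hom_A(Y,A)=0.\label{toA}
\end{align}
In particular, all modules in $\cP$ have projective dimension at most one.

\begin{lem}\label{tauQ}
If $V$ lies in $\cQ$, then so does $\tau V$.
\end{lem}

\begin{proof}
Suppose that $\underline{\Hom}_A(X,V)=0$ for all $X$ in $\cX$. Let $P$ be the direct sum of the indecomposable projective modules in $\cX$. The other indecomposable projective modules lie in $\cP$ and receive no nonzero homomorphism from $\cX$. So every homomorphism from $\add\cX$ to $V$ factors through $\add P$.

Let $s\colon P\to E$ be the direct sum of the minimal left almost split homomorphisms starting at the indecomposable summands of $P$. Since $V$ is not in $\cX$, every homomorphism $P\to V$ factors through $s$. Since $E$ lies in $\add\cX$, the resulting homomorphism $E\to V$ factors through $\add P$. As $s$ is a radical homomorphism, we obtain
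\[\Hom_A(P,V)=\Hom_A(P,V)\cdot\rad\End_A(P).\]
Hence $\Hom_A(P,V)=0$, and then $\Hom_A(\cX,V)=0$, a contradiction.

Therefore $\overline{\Hom}_A(\tau X,\tau V)\cong\underline{\Hom}_A(X,V)\neq0$ for some $X$ in $\cX$. Here $\tau X$ lies in $\cX$ and $\tau V$ does not, so $\tau V$ lies in $\cQ$.
\end{proof}

\section{A splitting torsion pair.}

We keep the notation of Section 2. The difficulty in passing from short paths to arbitrary paths comes from the modules which have no nonzero homomorphism to or from $\cX$. We control them by constructing extensions.

\begin{lem}\label{cover}
Let $V$ be in $\cQ$ and $C$ in $\ind A$. If $\Hom_A(V,C)=0$ and $\Ext^1_A(C,V)\neq0$, then $C$ is a factor module of a module in $\cQ$.
\end{lem}

\begin{proof}
Take a nonsplit exact sequence $0\to V\to Z\to C\to0$. By Lemma \ref{ind}, $Z$ is indecomposable. Since $Z$ contains $V$, we have $\Hom_A(\cX,Z)\neq0$, and $Z$ is not in $\cX$ by \eqref{basic}. So $Z$ lies in $\cQ$.
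\end{proof}

The next proof adapts the minimal length argument of Happel, Reiten and Smal{\o} \cite[Section II.1]{HRS}.

\begin{prop}\label{QP}
We have $\Hom_A(\cQ,\cP)=0$.
\end{prop}

\begin{proof}
Suppose not. Choose a nonzero homomorphism $g\colon V\to U$ with $V$ in $\cQ$, $U$ in $\cP$, and $U$ of the smallest possible length. Let $W$ be the image of $g$, and consider the exact sequence
\begin{equation}\label{seq}
0\longrightarrow W\longrightarrow U\longrightarrow C\longrightarrow0.
\end{equation}
As $W$ is a factor module of $V$, we have $\Hom_A(W,\cX)=0$. This has two consequences. First, $\Hom_A(U,\cX)\neq0$ gives $\Hom_A(C,\cX)\neq0$. Second, $\Ext^1_A(\cX,W)=0$ by Lemma \ref{ext}, and together with $\Hom_A(\cX,U)=0$ this gives $\Hom_A(\cX,C)=0$. Hence $C$ has an indecomposable direct summand $C'$ in $\cP$. Since $C'$ is shorter than $U$, we have $\Hom_A(V,C')=0$.

The pullback of \eqref{seq} along the inclusion $C'\to C$ does not split, for otherwise $C'$ would be a proper direct summand of $U$. So $\Ext^1_A(C',W)\neq0$. As $\pd_AC'\leq1$, the epimorphism $V\to W$ induces an epimorphism $\Ext^1_A(C',V)\to\Ext^1_A(C',W)$, and hence $\Ext^1_A(C',V)\neq0$. By Lemma \ref{cover}, $C'$ is a factor module of a module in $\cQ$. Then $\Hom_A(C',\cX)=0$ by \eqref{basic}, although $C'$ lies in $\cP$.
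\end{proof}

We now define
\[\cL=\{Y\in\ind A\mid\Hom_A(\cX\cup\cQ,Y)=0\},\qquad\cR=\ind A\setminus(\cL\cup\cX).\]
Then $\ind A$ is the disjoint union of $\cL$, $\cX$ and $\cR$, and $\cQ\subseteq\cR$. Moreover, $\cP\subseteq\cL$ by \eqref{basic} and Proposition \ref{QP}.

\begin{prop}\label{left}
The class $\cL$ is closed under predecessors, and $\pd_AY\leq1$ for all $Y$ in $\cL$.
\end{prop}

\begin{proof}
Let $Y$ be in $\cL$, and suppose that $\Hom_A(\cX,\tau Y)\neq0$. Then the middle term of the almost split sequence ending in $Y$ has an indecomposable direct summand $E'$ with $\Hom_A(\cX,E')\neq0$. So $E'$ lies in $\cX\cup\cQ$ and $\Hom_A(E',Y)\neq0$, which is impossible. Thus $\pd_AY\leq1$ by \eqref{pd}.

We have $\Ext^1_A(Y,\cX)=0$ by Lemma \ref{ext}. We also have $\Ext^1_A(Y,\cQ)=0$ by Lemma \ref{cover}, because $\Hom_A(\cQ,Y)=0$. Since the modules in $\cL$ have projective dimension at most one, the modules $T$ with $\Ext^1_A(\cL,T)=0$ form a class closed under factor modules and extensions. This class therefore contains the smallest torsion class $\cT$ containing $\cX\cup\cQ$. The torsion-free class associated with $\cT$ is $\add\cL$, so the torsion pair $(\cT,\add\cL)$ splits. Hence every indecomposable module outside $\cL$ lies in $\cT$, and has no nonzero homomorphism to a module in $\cL$.
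\end{proof}

\begin{prop}\label{right}
The class $\cR$ is closed under successors, and $\id_AY\leq1$ for all $Y$ in $\cR$. Moreover, $\cL$ and $\cR$ are families of components.
\end{prop}

\begin{proof}
Let $Y$ be in $\cR$. Then $\Hom_A(Y,\cL)=0$ by Proposition \ref{left}. Also $\Hom_A(Y,\cX)=0$, since $Y$ lies neither in $\cX$ nor in $\cP$. So $\cR$ is closed under successors and contains no projective module. If $Y$ is not injective, then its successor $\tau^{-1}Y$ lies in $\cR$, and $\Hom_A(\tau^{-1}Y,A)=0$ by \eqref{toA}. Thus $\id_AY\leq1$.

We claim that $\tau Y$ lies in $\cR$. For $Y$ in $\cQ$ this is Lemma \ref{tauQ}. Otherwise $\Hom_A(\cX,Y)=0$, so there is a module $V$ in $\cQ$ with $\Hom_A(V,Y)\neq0$. By \eqref{basic} and \eqref{toA} we have $\Hom_A(V,A)=0$. Hence
\[\overline{\Hom}_A(\tau V,\tau Y)\cong\underline{\Hom}_A(V,Y)=\Hom_A(V,Y)\neq0.\]
So $\tau Y$ is a successor of the module $\tau V$ of $\cQ$, which proves the claim.

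An arrow $Z\to Y$ of $\Gamma_A$ yields an arrow $\tau Y\to Z$, so $Z$ lies in $\cR$. Thus $\cR$ contains all neighbours of its modules and is a family of components. The same then holds for $\cL$, the complement of $\cX\cup\cR$.
\end{proof}

\section{Components of wild algebras.}

In this section $A$ is a finite dimensional algebra over an algebraically closed field $K$. We regard $\Gamma_A$ as an unoriented graph.

\begin{lem}\label{degree}
Let $m=1+(\dim_KA)^2$. Every vertex of $\Gamma_A$ has at most $2m^2$ neighbours.
\end{lem}

\begin{proof}
Let $X$ be indecomposable and $a=\dim_KA$. In a minimal projective presentation $P_1\to P_0\to X\to0$, the module $P_1$ has at most $a\dim_KX$ indecomposable summands. Since $\tau X$ embeds into $D\Hom_A(P_1,A)$, we get $\dim_K\tau X\leq a^2\dim_KX$. Dually, $\dim_K\tau^{-1}X\leq a^2\dim_KX$.

Let $E\to X$ and $X\to E'$ be the minimal right and left almost split homomorphisms. By the above, $E$ and $E'$ have dimension at most $m\dim_KX$. Applying this bound to a neighbour $Y$ of $X$, we get $\dim_KX\leq m\dim_KY$. So each of $E$ and $E'$ has at most $m^2$ indecomposable summands.
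\end{proof}

\begin{lem}\label{orbit}
Let a group $G$ act on a connected graph in which every vertex has at most $c$ neighbours, and assume that $G$ fixes a vertex. Then every orbit of vertices is finite, and its size has no prime divisor greater than $c$.
\end{lem}

\begin{proof}
Let $v_0,\ldots,v_r$ be a walk from a fixed vertex $v_0$ to a given vertex $v_r$. Let $G_i$ be the subgroup fixing each of $v_0,\ldots,v_i$. Then $G_0=G$, and $[G_i:G_{i+1}]\leq c$ because $G_i$ permutes the neighbours of $v_i$. The stabilizer of $v_r$ contains $G_r$, so its index divides the product of these indices.
\end{proof}

By Drozd's theorem \cite{Dr}, $A$ is either tame or wild, and not both. Here $A$ is \emph{wild} if there is a $K\langle x,y\rangle$-$A$-bimodule $M$, free of finite rank over $K\langle x,y\rangle$, such that the functor $F=-\otimes_{K\langle x,y\rangle}M$ on finite dimensional modules preserves indecomposability and nonisomorphism. Such a functor is faithful.

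Assume that $A$ is wild, and fix $M$. Let $J$ be the nilpotent Jordan block of size two. For $\lambda\in K$, let $N_\lambda$ be the space $K^2$ on which $x$ acts as $J$ and $y$ acts as $\lambda J$, and put $X_\lambda=F(N_\lambda)$. The $N_\lambda$ are indecomposable and pairwise nonisomorphic, and the top of each of them is isomorphic to the socle of each of them. Hence the $X_\lambda$ are pairwise nonisomorphic modules in $\ind A$, and
\begin{equation}\label{linked}
\Hom_A(X_\lambda,X_\mu)\neq0\quad\text{for all }\lambda,\mu\in K.
\end{equation}
The proof of the next proposition follows the method of \cite{CT}.

\begin{prop}\label{wild}
The modules $X_\lambda$, $\lambda\in K$, lie in infinitely many components of $\Gamma_A$.
\end{prop}

\begin{proof}
Suppose that they all lie in the components of $X_{\lambda_1},\ldots,X_{\lambda_s}$. Fix a $K$-basis of $A$ containing $1_A$, and a $K\langle x,y\rangle$-basis of $M$. Let $k$ be a finitely generated subfield of $K$ containing $\lambda_1,\ldots,\lambda_s$, the structure constants of $A$, and all coefficients of the matrices over $K\langle x,y\rangle$ by which the basis elements of $A$ act on $M$. Let $G$ be the group of automorphisms of $K$ fixing $k$ pointwise.

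Describe modules and homomorphisms by matrices over $K$. Applying $\sigma\in G$ to all entries defines an additive autoequivalence $X\mapsto X^\sigma$ of $\mod A$. It preserves irreducible homomorphisms, so we obtain an action of $G$ on the graph $\Gamma_A$. The entries of the matrices of $X_\lambda$ are values at $\lambda$ of polynomials over $k$ which do not depend on $\lambda$. Hence $X_\lambda^\sigma\cong X_{\sigma(\lambda)}$. In particular, $G$ fixes each vertex $X_{\lambda_j}$ and acts on its component. By Lemmas \ref{degree} and \ref{orbit}, the size of the orbit of any $X_\lambda$ has no prime divisor greater than $2m^2$. This size equals that of the orbit of $\lambda$ in $K$.

The field $k$ has finite degree, say $d$, over a purely transcendental extension $k'$ of its prime field. Take a prime $p$ greater than $d$ and $2m^2$, and an irreducible polynomial of degree $p$ over the prime field. This polynomial is separable and remains irreducible over $k'$. It remains irreducible over $k$ because $p$ does not divide $d$. Every $k$-automorphism of its splitting field extends to $K$, so its roots form a $G$-orbit of size $p$. This is a contradiction.
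\end{proof}

\section{A component which is not almost periodic.}

Let $K$ be any field, and let $\Lambda$ be the string algebra over $K$ given by the quiver
\[\xymatrix{4\ar@<.5ex>[r]^a\ar@<-.5ex>[r]_b&3\ar[r]^c&2\ar@<.5ex>[r]^{\alpha}\ar@<-.5ex>[r]_{\beta}&1}\]
and the relations $ac=0$ and $c\alpha=0$. Paths are composed from left to right. Denote by $H$ and $H'$ the Kronecker quotient algebras of $\Lambda$ on the vertices $2,1$ and $4,3$, respectively.

We use the following results of Butler and Ringel \cite{BR}. Every indecomposable module is a string module $M(w)$ or a band module. Adding a \emph{hook} to a string $w$ means passing to a string $w'=w\gamma^{-1}p$ or $w'=p^{-1}\gamma w$, where $\gamma$ is an arrow and $p$ is a direct string, possibly trivial, which is as long as possible. Adding a \emph{cohook} means passing in the same way to $w'=w\gamma p^{-1}$ or $w'=p\gamma^{-1}w$. In all these cases $M(w)$ and $M(w')$ are neighbours in $\Gamma_\Lambda$. If hooks can be added at both ends of $w$, then adding both gives the string of $\tau_\Lambda^{-1}M(w)$.

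For $i,j\geq0$, let $u_i$ be the final part of length $i$ of the word $\cdots a^{-1}b\,a^{-1}b$, and let $v_j$ be the initial part of length $j$ of the word $\beta\alpha^{-1}\beta\alpha^{-1}\cdots$. Here $u_0$ and $v_0$ are the trivial strings at $3$ and $2$. The relations force every string containing $c$ to be of the form $u_icv_j$. In particular, no band contains $c$ or $c^{-1}$. Put
\[U_i=M(u_i),\qquad V_j=M(v_j),\qquad M_{i,j}=M(u_icv_j),\]
and let $U_i=V_i=0$ for $i<0$. Then $\ind\Lambda$ is the disjoint union of $\ind H$, $\ind H'$ and the set of the modules $M_{i,j}$. The modules $V_0,V_2,\ldots$ form the preinjective component of $\Gamma_H$, and $V_1,V_3,\ldots$ form one of its tubes. The modules $U_0,U_2,\ldots$ form the preprojective component of $\Gamma_{H'}$, and $U_1,U_3,\ldots$ form one of its tubes. From the strings we read off that:
\begin{enumerate}[\rm (a)]
\item the largest factor module of $M_{i,j}$ which is an $H$-module is $V_{j-2}$;
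\item the largest submodule of $M_{i,j}$ which is an $H'$-module is $U_{i-2}$;
\item the largest factor module of $M_{i,j}$ which is an $H'$-module is $U_i$.
\end{enumerate}
Let $\cC$ be the set of all modules $U_i$, $V_j$ and $M_{i,j}$ with $i,j\geq0$.

\begin{prop}\label{comp}
The set $\cC$ is a component of $\Gamma_\Lambda$, and no component of $\Gamma_\Lambda$ has an external short path.
\end{prop}

\begin{proof}
Let $\cL=\ind H\setminus\cC$ and $\cR=\ind H'\setminus\cC$. The class $\cL$ consists of the preprojective component of $\Gamma_H$ and all its tubes but one, so $\Hom_H(V_j,\cL)=0$ for all $j$. By (a), also $\Hom_\Lambda(M_{i,j},\cL)=0$. There are no nonzero homomorphisms between $H$-modules and $H'$-modules. Hence $\cL$ is closed under predecessors in $\ind\Lambda$. It follows that a minimal right almost split homomorphism in $\mod H$ ending in $\cL$ is minimal right almost split in $\mod\Lambda$. Since $\cL$ is a family of components of $\Gamma_H$ without injective modules, it is a family of components of $\Gamma_\Lambda$. Dually, using (b), $\cR$ is closed under successors and is a family of components of $\Gamma_\Lambda$.

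Thus $\cC$ is a family of components. Adding one hook or cohook shows that the following pairs are neighbours:
\[\begin{array}{ll}
M_{i,j}\text{ and }M_{i+2,j},\qquad&M_{i,j}\text{ and }M_{i,j+2},\\[2pt]
V_j\text{ and }M_{0,j},&V_j\text{ and }M_{1,j+2},\\[2pt]
U_i\text{ and }M_{i,0},&U_i\text{ and }M_{i+2,1}.
\end{array}\]
In the second row the longer strings are $c\,v_j$ and $bc\beta\alpha^{-1}v_j$, and in the third they are $u_ic$ and $u_ia^{-1}bc\beta$. The first row connects all $M_{i,j}$ with given parities of $i$ and $j$. The second row changes the parity of $i$, and the third that of $j$. So $\cC$ is connected.

Since $\Hom_\Lambda(\cC,\cL)=0$ and $\Hom_\Lambda(\cR,\cC)=0$, the component $\cC$ has no external short path. An external short path of a component in $\cL$ would lie in $\cL$, hence in $\mod H$. But no component of the Kronecker algebra has an external short path. The same argument applies to $\cR$.
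\end{proof}

\begin{prop}\label{orbits}
The modules $U_{2n}$, $n\geq0$, lie in pairwise different nonperiodic $\tau_\Lambda$-orbits, and none of them lies on a short cycle in $\mod\Lambda$.
\end{prop}

\begin{proof}
Hooks can be added at both ends of $u_{2n}$, and at both ends of $u_icv_j$ for $i$ even and $j$ odd. They give $\tau_\Lambda^{-1}U_{2n}=M_{2n+4,1}$ and $\tau_\Lambda^{-1}M_{i,j}=M_{i+2,j+2}$. Hence
\[\tau_\Lambda^{-s-1}U_{2n}=M_{2n+4+2s,\,1+2s}\quad\text{for all }s\geq0.\]
These modules are pairwise nonisomorphic for different pairs $(n,s)$, which proves the first assertion.

Suppose that $U_{2n}\to Y\to U_{2n}$ is a short cycle. Then $Y$ is not an $H$-module. It is not an $H'$-module either, since preprojective $H'$-modules lie on no cycle in $\mod H'$. So $Y=M_{i,j}$ for some $i,j$. By (c) we have $\Hom_{H'}(U_i,U_{2n})\neq0$, so $i$ is even and $i\leq2n$. By (b) we then get $\Hom_\Lambda(U_{2n},Y)\cong\Hom_{H'}(U_{2n},U_{i-2})=0$, a contradiction.
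\end{proof}

\section{Proofs of the Theorems.}

\begin{proof}[Proof of Theorem A]
Statement (i) implies (iii) by Propositions \ref{left} and \ref{right}. If (iii) holds, then a path starting in $\cX$ cannot meet $\cL$, and a path ending in $\cX$ cannot meet $\cR$. So (iii) implies (ii), and (ii)$\Rightarrow$(i) is clear.

Assume that these statements hold. Then $\cX$ is faithful by Proposition \ref{faithful}. Every indecomposable projective module is a predecessor of a module in $\cX$, so those outside $\cX$ lie in $\cL$. For $Y$ in $\cL$ we have $Ye\cong\Hom_A(eA,Y)=0$. Hence $\cL$ is a family of components of $\Gamma_{A^{(l)}}$, and the indecomposable projective $A^{(l)}$-modules are exactly the indecomposable projective $A$-modules in $\cL$.

Let $Y$ be a predecessor in $\ind A^{(l)}$ of one of these projective modules. Then $Y$ lies in $\cL$, so $\pd_AY\leq1$. Its projective cover over $A^{(l)}$ is projective over $A$. The kernel of this cover is therefore an $A^{(l)}$-module which is projective over $A$, and hence over $A^{(l)}$. By Theorem \ref{qt}, $A^{(l)}$ is quasitilted or zero. The assertions on $\cR$ and $A^{(r)}$ are dual.
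\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Suppose that $A$ is wild, and consider the modules $X_\lambda$ of Section 4. By Proposition \ref{wild} they lie in infinitely many components. If $X_\lambda$ and $X_\mu$ lie in different components, then \eqref{linked} gives an external short cycle $X_\lambda\to X_\mu\to X_\lambda$. So infinitely many components have an external short cycle, contrary to the assumption. Hence $A$ is tame.

By a theorem of Crawley-Boevey \cite{CB}, in each dimension all but finitely many indecomposable modules lie in stable tubes of rank one. Such a tube contains at most one module of a given dimension. So all but finitely many indecomposable modules of each dimension lie in stable tubes $\cT$ without external short cycles.

Such a tube $\cT$ has no external short path $X\to Y\to Z$. Indeed, the ray starting at $Z$ meets the coray ending in $X$, which gives a module $W$ in $\cT$ with a monomorphism $Z\to W$ and an epimorphism $W\to X$. Then $W\to Y\to W$ would be an external short cycle. By \cite[Corollary 1.7]{JMS}, the quotient of a tame algebra by the annihilator of a stable tube without external short paths is tame concealed or tubular. By Proposition \ref{faithful}, applied after factoring out the idempotents $e_i$ which annihilate $\cT$, the ideal $\ann_A(\cT)$ is generated by these idempotents. Hence only finitely many algebras $A/\ann_A(\cT)$ occur. Tame concealed and tubular algebras are of polynomial growth \cite{S1}, and therefore so is $A$.

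(ii) Quotients of tame algebras are tame. Conversely, assume that $A$ is wild, and let $M$ be a bimodule as in Section 4. Since $\cX$ is finite, Proposition \ref{wild} gives $\mu\in K$ with $X_\mu$ outside $\cX$. By Theorem A, $X_\mu$ is a module over $A^{(l)}$ or over $A^{(r)}$. Assume the first case, the second being the same with $f$ in place of $e$. Then
\[N_\mu\otimes_{K\langle x,y\rangle}Me=X_\mu e=0.\]
The $K\langle x,y\rangle$-module $Me$ is a direct summand of $M$, so it is free, because projective modules over a free algebra are free \cite{Co}. It follows that $Me=0$. Thus $M$ is a $K\langle x,y\rangle$-$A^{(l)}$-bimodule, and $A^{(l)}$ is wild.
\end{proof}

\begin{proof}[Proof of Theorem C]
The algebra $\Lambda$ of Section 5 and its component $\cC$ have the required properties, by Propositions \ref{comp} and \ref{orbits}.
\end{proof}

\end{document}
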